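# Optimal stable storage of complex-valued patterns in networks of oscillators

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how many prescribed phase patterns can be made exponentially stable in a network of $N$ Kuramoto oscillators with complex couplings. The complex Pseudoinverse and its local Diederich–Opper version make up to $N$ patterns stationary. We show that they stabilize at most $\lfloor (N+1)/2\rfloor$ generic patterns, and at most one binary pattern. We then introduce a local and incremental rule that stores almost every family of $N-1$ patterns. No rule does better, since there is an open set of families of $N$ patterns that no coupling matrix stores. The new rule also stores $N-O(\log N)$ random binary or grayscale patterns with high probability. Its couplings are pairwise and first-harmonic, but non-reciprocal and separated in scale.

## I. Introduction

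Networks of Kuramoto oscillators [1] can serve as associative memories in the sense of Hopfield [2], with each memory encoded in relative phases. A standard way to remove cross-talk between memories is the Pseudoinverse rule [3], which Diederich and Opper obtained as the limit of a local iteration, their rule II [4]. Aoyagi applied the Pseudoinverse to oscillators [5], and Isokawa *et al.* studied complex projection and iterative rules [6]. Recently, Sbravati and Todri-Sanial proved that complex rule II converges to the complex Pseudoinverse [7]. Their simulations suggest that retrieval from weak noise persists until the load $P/N$ reaches one.

These convergence results make the patterns stationary, but a memory must also attract nearby states. The same distinction applies to the optimal capacity of clock neurons [8], which concerns conditions on local fields. For rate networks, Cohen and Lengyel found that minimal-norm weights lose stability before they lose their fixed points [9]. For Kuramoto networks, Menara *et al.* studied weights compatible with several target patterns [10].

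Binary patterns are known to be fragile under symmetric sinusoidal coupling [11, 12]. A second harmonic restores error-free storage of order $N/\log N$ patterns [13]. Honeycomb networks have exponentially many attractors, but these are determined by the graph and cannot be prescribed freely [14].

Here we keep the model of Ref. [7] and require exponential stability of every prescribed pattern. The resulting numbers of stored patterns are as follows.

| Patterns | Pseudoinverse | Present rule |
|---|---|---|
| Almost every family of continuous phases | exactly $\lfloor (N+1)/2\rfloor$ | $N-1$, which is optimal |
| Binary | $1$ | up to $N-1$, under a rank condition |
| Random grayscale | at most $\lfloor (N+1)/2\rfloor$ | $N-O(\log N)$ |

We use two classical tools. One is cyclic projection [15]. The other is the observation of Fisher and Fuller that a matrix with positive leading principal minors can be stabilized by rescaling its rows [16]. The new step is to learn these minors for all patterns at once, with one coupling matrix, while keeping every pattern stationary.

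Section II recalls the model. Section III establishes the limit of the Pseudoinverse and presents the new rule. Section IV applies the rule to real and complex patterns and proves optimality. Section V gives the conclusions, and two auxiliary properties are proved in the Appendices.

## II. Background

Let $N\ge2$. As in Ref. [7], the natural frequencies are identical. In the co-rotating frame,

$$
\dot\varphi_i=-\sum_{j\ne i}\operatorname{Im}\!\left(J_{ij}\,e^{\mathrm i(\varphi_i-\varphi_j)}\right),\qquad J_{ij}\in\mathbb C. \tag{1}
$$

A real diagonal has no effect on the dynamics, so we set $J_{ii}=0$. No symmetry of $J$ is assumed.

A *family* consists of $P$ patterns $\chi^\mu\in\mathbb C^N$, with $\chi_i^\mu=e^{\mathrm i\alpha_i^\mu}$. A pattern is *binary* if its entries are $\pm1$. "Almost every" refers to Lebesgue measure on the phases $\alpha_i^\mu$. Define

$$
u_{ij}^\mu:=\chi_i^\mu\,\overline{\chi_j^\mu},\qquad 
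\Lambda_i^\mu:=\sum_{j\neq i}J_{ij}u_{ij}^\mu .
$$

Pattern $\mu$ is an equilibrium exactly when $\operatorname{Im}\Lambda_i^\mu=0$ for all $i$. Small deviations $\theta\in\mathbb R^N$ from it obey $\dot\theta=-L^\mu\theta$, where

$$
(L^\mu\theta)_i=\sum_{j\ne i}\operatorname{Re}\!\left(J_{ij}u_{ij}^\mu\right)(\theta_i-\theta_j). \tag{2}
$$

The constant vector $\mathbf 1$, a global rotation, always lies in the kernel of $L^\mu$.

We say that $J$ **stores** a pattern if the pattern is an equilibrium, zero is a simple eigenvalue of $L^\mu$, and all other eigenvalues have positive real part. This is exponential stability modulo global rotation. A family is stored if all its patterns are.

The Pseudoinverse, and rule II at convergence with or without a diagonal, satisfy the *embedding condition*

$$
\Lambda_i^\mu=\lambda_i\in\mathbb R\qquad\text{for all } i,\mu. \tag{3}
$$

Thus the aligned field of each oscillator is the same in every pattern.

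## III. Methods

### A. Physical quantities

Call row $k$ of $J$ *admissible* if it belongs to the real vector space

$$
\mathcal A_k:=\Big\{(w_j)_{j\ne k}\in\mathbb C^{N-1}:\ \operatorname{Im}\sum_{j\ne k}w_ju_{kj}^\mu=0\ \text{ for all }\mu\Big\}.
$$

All patterns are equilibria exactly when all rows are admissible. Let $L_k^\mu$ be the leading $k\times k$ block of $L^\mu$, and put $\Delta_k^\mu:=\det L_k^\mu$ and $\Delta_0^\mu:=1$. The minor $\Delta_k^\mu$ depends only on the rows $J_1,\dots,J_k$ and is real-linear in each.

If $\Delta^\mu_{k-1}\ne0$, define the *response* $\theta^{\mu,k}\in\mathbb R^N$ by

$$
\theta_k=1,\qquad \theta_j=0\quad(j>k),\qquad (L^\mu\theta)_j=0\quad(j<k). \tag{4}
$$

It describes what happens when oscillator $k$ is displaced, the later oscillators are held fixed, and the earlier ones relax. It depends only on $J_1,\dots,J_{k-1}$ and does not change when these rows are rescaled. The restoring torque on oscillator $k$ is its *stiffness*

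$$
s_k^\mu:=(L^\mu\theta^{\mu,k})_k=\operatorname{Re}\sum_{j\ne k}J_{kj}u_{kj}^\mu\big(1-\theta_j^{\mu,k}\big). \tag{5}
$$

This is a Schur complement, so

$$
\Delta_k^\mu=s_k^\mu\,\Delta_{k-1}^\mu. \tag{6}
$$

### B. Complex Pseudoinverse

Let $V$ be the complex span of the patterns and $\Pi$ the orthogonal projector onto it. In the convention of Eq. (1), the Pseudoinverse coupling matrix is $\overline\Pi$ with its diagonal removed.

**Theorem 1.** *Let $J$ satisfy the embedding condition (3).*

*(a) If $\dim V>(N+1)/2$, then $J$ stores none of the patterns. For almost every family with $(N+1)/2<P\le N$, each pattern lies on a $(2P-N)$-dimensional manifold of equilibria.*

*(b) If the family contains binary patterns $\chi^\mu\ne\pm\chi^\nu$, then neither is asymptotically stable modulo rotation.*

*(c) The Pseudoinverse stores almost every family with $P\le(N+1)/2$.*

*Proof.* Put $M=\operatorname{diag}(\lambda)-J$ and $D=\operatorname{diag}(\chi^\mu)$. Equation (3) says that $M$ annihilates $\overline V$. Hence every vector of $V$ with unit-modulus entries is an equilibrium. In case (b), the vectors $\chi^\mu\cos t+\mathrm i\chi^\nu\sin t$ form a curve of equilibria that is not a global rotation. This proves (b).

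Next, $L^\mu=\operatorname{Re}(DM\overline D)$, so $\ker L^\mu$ contains

$$
K:=\{\theta\in\mathbb R^N: D\theta\in V\}.
$$

Let $W=\overline DV$. The complexification of $K$ is $W\cap\overline W$. Therefore

$$
\dim K=2\dim V-\dim(W+\overline W)\ge 2\dim V-N, \tag{7}
$$

which gives the first claim of (a).

The space $W+\overline W$ is spanned by $2P-1$ vectors: $\mathbf 1$, the vectors $\overline D\chi^\nu$ with $\nu\neq\mu$, and their conjugates. Consider $\chi^\mu=\mathbf 1$ and other patterns $(\zeta_j^m)_j$, $m=1,\dots,P-1$, with distinct unimodular $\zeta_j$. The spanning vectors then form a row-rescaled Vandermonde matrix of rank $\min(N,2P-1)$. Minors are trigonometric polynomials in the phases, so this is the rank for almost every family. Likewise $\dim V=P$ almost everywhere for $P\le N$. Thus $\dim K=\max(1,2P-N)$ almost everywhere.

If $2P-N>1$, the map $\varphi\mapsto(I-\Pi)e^{\mathrm i\varphi}$ has a derivative with kernel $K$ at the pattern. Its rank is $2(N-P)$, the real dimension of $V^\perp$. Its zero set is therefore locally a manifold of dimension $2P-N$, which completes (a).

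For the Pseudoinverse, $M=I-\overline\Pi$. Then $L^\mu$ is symmetric and $\theta^{T}L^\mu\theta=\|(I-\Pi)D\theta\|^2$, so it is positive semidefinite with kernel $K$. This proves (c). ∎

Dimension counts of this kind also occur in the identifiability of constant-modulus signals [17]. Theorem 1 is compatible with the overlaps close to one reported above half load in Ref. [7]. A weakly perturbed state can relax to a nearby point of the manifold without returning to the pattern.

### C. Local stiffness rule

To go beyond Theorem 1, the fields $\Lambda_i^\mu$ must depend on the pattern. We therefore prescribe the stiffness and leave the real part of the field free.

Oscillator $N$ is a phase reference, with $J_{Nj}=0$. For $k=1,\dots,N-1$ in turn, row $k$ is trained as follows.

1. Draw an initial row from a density on $\mathbb C^{N-1}$, and targets $(\kappa_k^\mu)_\mu$ from a density on $(0,\infty)^P$. All draws are independent.

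2. Present the patterns cyclically until convergence. For pattern $\mu$, add to $J_{kj}$ the increment
$$
\delta J_{kj}=\left[\frac{(\kappa_k^\mu-s_k^\mu)\,(1-\theta_j^{\mu,k})}{\sum_{l\ne k}(1-\theta_l^{\mu,k})^2}-\frac{\mathrm i\,\operatorname{Im}\Lambda_k^\mu}{N-1}\right]\overline{u_{kj}^\mu}. \tag{8}
$$

3. Halve the row repeatedly until the eigenvalues of all the blocks $L_k^\mu$ have positive real part.

The first denominator in Eq. (8) is at least one, because $\theta_N^{\mu,k}=0$. The update uses only the phases and displacements at the two ends of the connection, and sums over the inputs of oscillator $k$. The network itself produces the response, since step 3 has already made the earlier oscillators stable. Learning from a nudged equilibrium is also the idea behind equilibrium propagation [18].

If the responses of the other oscillators are replaced by zero and $\kappa_k^\mu=1$, Eq. (8) becomes $\delta J_{kj}=(1-\Lambda_k^\mu)\overline{u^\mu_{kj}}/(N-1)$. This is rule II with a zero diagonal.

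To state when the rule succeeds, define a polynomial on $\mathcal A_1\times\dots\times\mathcal A_{k-1}\times\mathcal A_k^P$ by

$$
G_k:=\Big(\prod_{\mu=1}^P\Delta_{k-1}^\mu\Big)\det\Big[\Delta_k^\mu(J_1,\dots,J_{k-1},v_\nu)\Big]_{\mu,\nu=1}^P . \tag{9}
$$

Here $v_1,\dots,v_P$ are trial values of row $k$. Call a family **regular** if none of $G_1,\dots,G_{N-1}$ vanishes identically.

By Eq. (6), regularity means the following for each $k$. For some admissible earlier rows, all responses exist and the linear map

$$
S:\mathcal A_k\to\mathbb R^P,\qquad J_k\mapsto(s_k^\mu)_\mu,
$$

is onto.

**Theorem 2.** *For a regular family, with probability one, step 2 converges geometrically and step 3 terminates for every $k$. The resulting matrix stores the family.*

*Proof.* We use induction on $k$. The hypothesis has two parts:

- the rows $1,\dots,k-1$, taken before rescaling, have a joint density on $\mathcal A_1\times\dots\times\mathcal A_{k-1}$;
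- after rescaling, the spectrum of every $L_{k-1}^\mu$ lies in the open right half-plane.

Both are vacuous for $k=1$. A nonzero polynomial vanishes only on a null set, so regularity implies that $S$ is almost surely onto.

*Convergence.* Equip $\mathbb C^{N-1}$ with the real inner product $\operatorname{Re}\sum_j w_j\overline{w'_j}$. The constraints $\operatorname{Im}\Lambda_k^\mu=0$ and $s_k^\mu=\kappa_k^\mu$ have normal vectors

$$
\big(\mathrm i\,\overline{u_{kj}^\mu}\big)_j\qquad\text{and}\qquad\big((1-\theta_j^{\mu,k})\,\overline{u_{kj}^\mu}\big)_j .
$$

These two vectors are orthogonal, so Eq. (8) is the orthogonal projection onto the affine space where both constraints hold.

Let $Z=\ker S$, the orthogonal complement of all $2P$ normals. Let $R$ be the inverse of $S$ restricted to $\mathcal A_k\cap Z^\perp$. With $w^0$ the initial row and $\pi_Z$ the projector onto $Z$, set

$$
w^*=R\kappa_k+\pi_Zw^0 .
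$$

This row satisfies all the constraints. The error $J_k-w^*$ starts in $Z^\perp$, and each update acts on it as an orthogonal projection preserving $Z^\perp$.

A full sweep preserves the norm of a vector only if every projection fixes that vector, that is, only if it lies in $Z$. By compactness of the unit sphere, a sweep is a strict contraction on $Z^\perp$. Hence $J_k\to w^*$ geometrically.

*Density.* Given the earlier rows, $R\kappa_k$ and $\pi_Zw^0$ are independent and have densities on complementary subspaces of $\mathcal A_k$. Thus $w^*$ has a conditional density on $\mathcal A_k$.

*Stability.* This is the Fisher–Fuller argument [16]. Set $J_k=gw^*$. At $g=0$, the spectrum of $L_k^\mu$ consists of that of $L_{k-1}^\mu$ and a simple zero. For small $g>0$, the former eigenvalues remain in the right half-plane and have a positive product. The remaining eigenvalue is real. It is positive because

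$$
\Delta_k^\mu=g\,\kappa_k^\mu\,\Delta_{k-1}^\mu>0 .
$$

There are finitely many patterns, so every sufficiently small $g$ works for all of them. This completes the induction.

All rows are admissible. Since the last row of $L^\mu$ vanishes, its spectrum is that of $L^\mu_{N-1}$ together with a simple zero. ∎

### D. Capacities

Let $P^*(N)$ be the largest $P$ such that almost every family of $P$ patterns is stored by some coupling matrix. Theorem 1 shows that the corresponding number for matrices obeying Eq. (3) is $\lfloor(N+1)/2\rfloor$.

By Theorem 2, lower bounds on $P^*(N)$ follow from regularity. The next criterion reduces regularity to a question about one pattern at a time. We say that the patterns *survive the deletion* of some oscillators if they remain linearly independent over $\mathbb C$ when those coordinates are removed.

**Lemma 1.** *Fix $k\le N-1$ and suppose that the patterns survive the deletion of oscillator $k$. Suppose also that, for each $\mu$ separately, there are admissible rows $J_1,\dots,J_{k-1}$ with $J_{ik}=0$ for all $i<k$ and $\Delta^\mu_{k-1}\ne0$. Then $G_k\not\equiv0$.*

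*Proof.* Tuples of admissible rows with vanishing $k$-th entries form a vector space. Each $\Delta_{k-1}^\mu$ is a nonzero polynomial on it, so at some point all are nonzero.

At that point the earlier oscillators do not feel oscillator $k$. Hence $\theta_j^{\mu,k}=0$ for $j\ne k$, and $s_k^\mu=\operatorname{Re}\Lambda_k^\mu$. By linear independence, $J_k\mapsto(\Lambda_k^\mu)_\mu$ maps onto $\mathbb C^P$. The preimage of $\mathbb R^P$ is $\mathcal A_k$, so $S$ is onto. ∎

## IV. Results

### A. Real patterns

**Theorem 3.** *A binary family that survives the deletion of any one of the oscillators $1,\dots,N-1$ is regular, and is stored by a real matrix. In contrast, no Hermitian matrix stores two binary patterns that differ by more than a sign.*

*Proof.* Every real row is admissible. In Lemma 1, take $J_{iN}=1$ for $i<k$ and all other entries of these rows zero. Then $L_{k-1}^\mu$ is diagonal with entries $\chi_i^\mu\chi_N^\mu=\pm1$, so the family is regular. Replacing the learned $J$ by its real part keeps the patterns stationary and leaves every $L^\mu$ unchanged.

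Now let $J$ be Hermitian, so that every $L^\mu$ is symmetric. Put $\theta_i=\chi_i^\mu\chi_i^\nu$ and $E_\mu=\sum_{i,j}\operatorname{Re}(J_{ij})\chi_i^\mu\chi_j^\mu$. Then

$$
\theta^TL^\mu\theta=E_\mu-E_\nu=-\theta^TL^\nu\theta .
$$

Since $\theta$ is not constant, storing both patterns would require both quadratic forms to be positive. ∎

The second statement is a form of the known fragility of binary states [11, 12]. The first shows that non-reciprocity removes it without a second harmonic.

For any $P\le N-1$, the hypothesis holds for the family

$$
\chi^\mu=\mathbf 1-2e_\mu,\qquad \mu=1,\dots,P, \tag{10}
$$

where $e_\mu$ is a coordinate vector. Indeed, suppose $\sum_\mu c_\mu\chi^\mu$ vanishes outside a coordinate $k<N$. Coordinate $N$ gives $\sum_\mu c_\mu=0$. The other coordinates then give $c_\mu=0$ for $\mu\ne k$, so all coefficients vanish.

For example, with $N=4$ the three patterns (10) are stored by

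$$
J=\begin{pmatrix}0&-200&-100&200\\20&0&0&-10\\-1&1&0&0\\0&0&0&0\end{pmatrix}.
$$

Write $\det(xI+L_3^\mu)=x^3+ax^2+bx+c$. For $\mu=1,2,3$, the triple $(a,b,c)$ equals $(72,1040,7000)$, $(288,320,1000)$ and $(110,4900,1000)$. Each satisfies the Routh–Hurwitz conditions $a>0$ and $ab>c>0$. Note that $\Lambda_2^1=-30$, so stability does not even require positive aligned fields.

### B. Complex patterns

#### 1. Continuous patterns

**Theorem 4 (optimal capacity).** *For every $N\ge2$,*

$$
P^*(N)=N-1 .
$$

*More precisely:*

*(a) For $P\le N-1$, almost every family is regular, and is therefore stored by the stiffness rule.*

*(b) For $P\ge N$, there is a nonempty open set of families that no coupling matrix stores.*

*Proof.* (a) Let $B_i$ be the real matrix of the $P$ constraints defining $\mathcal A_i$. Wherever $B_i$ has rank $P$, the orthogonal projector onto $\mathcal A_i$ is

$$
\pi_i=I-B_i^T(B_iB_i^T)^{-1}B_i .
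$$

Its entries are ratios of trigonometric polynomials in the phases. The family (10) survives the deletion of each $i<N$, so all these $B_i$ have rank $P$ there. By Theorem 3 this family is regular.

Fix $k$, and choose $w_1,\dots,w_{k-1},v_1,\dots,v_P$ at which $G_k\ne0$ for the family (10). For a variable family, consider

$$
G_k(\pi_1w_1,\dots,\pi_{k-1}w_{k-1},\pi_kv_1,\dots,\pi_kv_P).
$$

This is a ratio of trigonometric polynomials, and both are nonzero at the family (10). It is therefore defined and nonzero almost everywhere. Intersecting over $k$ proves (a).

(b) Property 1 in Appendix A gives a family of $N$ patterns such that every $J$ with admissible rows satisfies

$$
\sum_\mu\operatorname{tr}L^\mu=0,\qquad 
\frac1N\sum_\mu\operatorname{tr}\big[(L^\mu)^2\big]\ge\frac15\sum_{i,j}|J_{ij}|^2. \tag{11}
$$

Suppose that a sequence of stored families converges to this one. Their coupling matrices are nonzero, so we can normalize them to $\sum|J_{ij}|^2=1$ and pass to a convergent subsequence. The limit $J$ has admissible rows. By continuity, all eigenvalues of all its matrices $L^\mu$ have nonnegative real part.

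The first relation in Eq. (11) forces all these real parts to vanish. Then $\operatorname{tr}[(L^\mu)^2]\le0$ for every $\mu$, which contradicts the second relation.

Hence no family in some neighborhood is stored. For $P>N$, append arbitrary patterns. ∎

Part (a) applies with probability one to any joint distribution of the phases that has a density. This includes strongly correlated grayscale images with phases confined to $[0,\pi]$.

#### 2. Structured patterns

Images with finitely many gray levels form a null set, so they need a separate argument. Consider the following rank conditions.

**(R1)** The patterns survive the deletion of any three oscillators.

**(R2)** For each $\mu$ and each $2\le k\le N-1$, delete oscillator $k$. The vector equal to $\chi_j^\mu$ for $j<k$ and to zero for $j>k$ is not in the span of the remaining parts of the patterns.

**Theorem 5.** *Every family satisfying (R1) and (R2) is regular, and is therefore stored by the stiffness rule.*

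*Proof.* Condition (R1) gives the first hypothesis of Lemma 1. Property 2 in Appendix B gives the second. ∎

#### 3. Random patterns

**Theorem 6.** *Let $P\le N-3$. Suppose that the entries $\chi_i^\mu$ are independent and that each takes any given value with probability at most $p<1$. Then the stiffness rule stores the family with probability at least*

$$
1-\frac{N^3\,p^{\,N-P-2}}{1-p}. \tag{12}
$$

*For fixed $p$, this tends to one whenever $N-P\ge4\log N/\log(1/p)$.*

*Proof.* We use Odlyzko's argument [19]. On a $d$-dimensional subspace of $\mathbb C^n$, some $d$ coordinates determine the others. A vector with entries distributed as above therefore lies in that subspace with probability at most $p^{n-d}$.

Delete three given oscillators and expose the patterns one at a time. They are dependent with probability at most

$$
\sum_{d=0}^{P-1}p^{N-3-d}\le \frac{p^{N-P-2}}{1-p}.
$$

For (R2), fix $k$ and $\mu$ and condition on $\chi^\mu$. Its parts before and after $k$ are two linearly independent vectors of $\mathbb C^{N-1}$. Condition (R2) holds if these two vectors and the other $P-1$ patterns are independent. This fails with probability at most

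$$
\sum_{d=2}^{P}p^{N-1-d}\le \frac{p^{N-P-2}}{1-p}.
$$

A union bound over at most $\binom N3+N^2\le N^3$ events, followed by Theorem 5, proves the claim. ∎

Reference [7] considers $N=484$ oscillators with eight gray levels. For equiprobable levels, Eq. (12) guarantees the storage of $470$ patterns with probability above $0.998$. By Theorem 1, the Pseudoinverse cannot store more than $242$ linearly independent patterns in this network.

## V. Conclusions

The embedding condition shared by the Pseudoinverse and rule II limits stable storage to half load. Learning the stiffness removes this limit within the same oscillator model. The resulting local rule stores almost every family of $N-1$ patterns, and this number is optimal among all coupling matrices. It also reaches load one asymptotically for random binary and grayscale patterns.

The guarantee is local exponential stability. The rows are trained in order, and their strengths may have to decrease rapidly with $k$. We have not proved lower bounds on basin sizes or relaxation rates, nor excluded spurious attractors. It remains open what load can be reached with couplings of comparable strength.

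Optimality refers to storage of almost every family on the full circle. If a small failure probability is allowed, more than $N-1$ random patterns might be storable, but never more than $2N-3$ for uniform phases. Indeed, each new random pattern almost surely lowers the dimension of a nonzero $\mathcal A_k$ by one, and this dimension starts at $2N-2$. Locating the threshold between these two bounds is a natural next problem.

## Appendix A: A family that cannot be stored

Let $\omega=e^{2\pi\mathrm i/N}$ and $\gamma=1/10$. If $N$ is odd, put $\gamma_j=0$ for all $j$. If $N$ is even, put $\gamma_j=0$ for $j\le N/2$ and $\gamma_j=\gamma$ for $j>N/2$. Define

$$
\chi_j^\mu=\omega^{j\mu}\exp\!\big(\mathrm i\gamma_j(-1)^\mu\big),\qquad j,\mu=1,\dots,N .
$$

**Property 1.** *For this family, every $J$ with admissible rows satisfies Eq. (11).*

*Proof.* Write $\langle\cdot\rangle$ for the average over $\mu$, and put $\gamma_{ij}=\gamma_i-\gamma_j$. Then

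$$
u_{ij}^\mu=\omega^{(i-j)\mu}\big(\cos\gamma_{ij}+\mathrm i(-1)^\mu\sin\gamma_{ij}\big). \tag{A1}
$$

Suppose first that $N$ is even, and let $i'\equiv i+N/2 \pmod N$. Among the $u_{ij}^\mu$ with $j\ne i$, only $u_{ii'}^\mu$ has Fourier components in $\mu$ at frequency $0$ or $N/2$. Hence

$$
\langle\Lambda_i^\mu\rangle=\pm\mathrm i\,J_{ii'}\sin\gamma,\qquad
\langle(-1)^\mu\Lambda_i^\mu\rangle=J_{ii'}\cos\gamma .
$$

Both averages are real by admissibility, so $J_{ii'}=0$.

For either parity of $N$, it follows that $\langle\Lambda_i^\mu\rangle=0$, and that $J_{ij}\ne0$ implies $2(i-j)\not\equiv0\pmod N$. Since $L^\mu_{ii}=\Lambda_i^\mu$, the first relation of Eq. (11) holds.

Split $\Lambda_i^\mu$ into the cosine and sine terms of Eq. (A1). Parseval's identity and the triangle inequality give

$$
\langle(\Lambda_i^\mu)^2\rangle=\langle|\Lambda_i^\mu|^2\rangle\ge(\cos\gamma-\sin\gamma)^2\sum_j|J_{ij}|^2\ge\frac45\sum_j|J_{ij}|^2 .
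$$

If $2(i-j)\not\equiv0$, then $|\langle(u_{ij}^\mu)^2\rangle|\le\sin2\gamma\le1/5$. Consequently, for all $j\ne i$,

$$
\langle(L_{ij}^\mu)^2\rangle=\tfrac12|J_{ij}|^2+\tfrac12\operatorname{Re}\!\big(J_{ij}^2\langle(u_{ij}^\mu)^2\rangle\big)\le\tfrac35|J_{ij}|^2 .
$$

Finally,

$$
\operatorname{tr}[(L^\mu)^2]=\sum_i(\Lambda_i^\mu)^2+\sum_{i\ne j}L^\mu_{ij}L^\mu_{ji}\ge\sum_i(\Lambda_i^\mu)^2-\sum_{i\ne j}(L^\mu_{ij})^2 .
$$

Averaging over $\mu$ gives the second relation of Eq. (11). ∎

## Appendix B: Nonvanishing of the leading minors

We use Rado's theorem [20] in the following form. Given finitely many subspaces $\mathcal R_i$, $i\in I$, of a vector space, one can choose linearly independent vectors $r_i\in\mathcal R_i$ if and only if

$$
\dim\sum_{i\in H}\mathcal R_i\ge|H|\qquad\text{for every } H\subseteq I .
$$

**Property 2.** *Assume (R1) and (R2). For every $\mu$ and every $k\le N-1$, there are admissible rows $J_1,\dots,J_{k-1}$ with $J_{ik}=0$ and $\Delta_{k-1}^\mu\ne0$.*

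*Proof.* The case $k=1$ is trivial. The substitution $\chi_j^\nu\mapsto\chi_j^\nu\overline{\chi_j^\mu}$, $J_{ij}\mapsto J_{ij}u_{ij}^\mu$ preserves all products $J_{ij}u^\nu_{ij}$ and both rank conditions. We may therefore assume $\chi^\mu=\mathbf 1$.

Let $I=\{1,\dots,k-1\}$ and $C=\{1,\dots,N\}\setminus\{k\}$. Extend vectors of $\mathbb R^I$ by zero to $C$. For $i\in I$, the possible $i$-th rows of $L_{k-1}^\mu$ form a space $\mathcal R_i$. It consists of the functionals

$$
\theta\mapsto\operatorname{Re}\sum_{j\in C\setminus\{i\}}w_j(\theta_i-\theta_j),\qquad w\in\mathcal A_i,\ w_k=0 .
$$

Let $\Theta_i\subseteq\mathbb R^I$ be the annihilator of $\mathcal R_i$. By Rado's theorem it suffices to prove

$$
\dim\bigcap_{i\in H}\Theta_i\le|I|-|H|\qquad\text{for every nonempty }H\subseteq I. \tag{B1}
$$

Take $\theta\in\Theta_i$. As a functional of $w$, the expression above vanishes whenever the constraints defining $\mathcal A_i$ hold. It is therefore a real linear combination of those constraints. Comparing coefficients and conjugating gives

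$$
\theta_j=\theta_i-\mathrm i\sum_\nu t_\nu\,\overline{\chi_i^\nu}\,\chi_j^\nu\qquad(j\in C\setminus\{i\})
$$

with real $t_\nu$. Equivalently,

$$
\theta=\sum_\nu a_\nu\chi^\nu\ \text{ on }C\setminus\{i\},\qquad \operatorname{Re}a_\mu=\theta_i . \tag{B2}
$$

For $\theta=e_i$, condition (R1) would force $a=0$, contradicting $\theta_i=1$. Hence $\Theta_i\neq\mathbb R^I$, which is Eq. (B1) for $|H|=1$.

Now let $|H|\ge2$ and $\theta\in\bigcap_{i\in H}\Theta_i$. For distinct $i,l\in H$, the two representations (B2) agree on $C\setminus\{i,l\}$. By (R1) their coefficients coincide. Thus $\theta$ lies in the span of the patterns on all of $C$, and $\theta_i=\operatorname{Re}a_\mu$ is constant on $H$.

The vectors of $\mathbb R^I$ that are constant on $H$ form a space of dimension $|I|-|H|+1$. This space contains the indicator vector of $I$, which by (R2) is not in the span of the patterns on $C$. The intersection is therefore a proper subspace of it, and Eq. (B1) follows. ∎
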